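\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rems}[prop]{Remarks}
\newtheorem{lem}[prop]{Lemma}
\newenvironment{proof}[1][Proof]
 {\begin{trivlist}\item[\hskip\labelsep{\bf #1}\hspace*{3mm}]}
 {\hfill$\Box$\end{trivlist}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{On the topological classification of finitely determined map-germs from the plane to 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon(\C^2,0)\to(\C^3,0)$ be a finitely determined holomorphic map-germ, of any corank and any codimension. We attach to $f$ its double point curve, with an involution and vertical indices, and the Milnor lattice of its image, with the monodromy and a marking by the boundary. We
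\begin{itemize}
\item prove that these data are a complete invariant for topological equivalence;
\item show that topologically equivalent germs have smoothly equivalent links $S^3\to S^5$;
\item reduce the invariant, when the double point curve is irreducible, to a Puiseux characteristic, one integer and a lattice with an isometry;
\item compute the double point data of $k$-folding map-germs, and show by an example that the lattice cannot be dispensed with.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

Our purpose is to determine when two finitely determined map-germs $f,f'\colon(\C^2,0)\to(\C^3,0)$ are topologically equivalent, that is, when $f'=\beta\circ f\circ\alpha^{-1}$ for some germs of homeomorphisms $\alpha$ and $\beta$.

The usual source of such equivalences is deformation. A family of finitely determined germs is topologically trivial exactly when the Milnor number of its double point curve is constant (\cite{BP}, see also \cite{CHR}). Pe\~nafort Sanchis and Tari \cite{PT} applied this criterion to connected strata of $k$-folding map-germs $(x,y^k,g(x,y))$ and obtained the topological classes of codimension $\le4$. In the other direction, several quantities are known to be topological invariants: the numbers of cross-caps and triple points \cite{BPS}, the vertical indices \cite{NP,PiT} and the signature of the Milnor fibre \cite{GP}. A complete invariant is known for real germs \cite{MN}. To our knowledge, none was known for complex ones.

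We give one here, which we call the \emph{Milnor structure} of $f$. It has three parts. The first consists of the topological type of the double point curve $D\subset\C^2$, the involution that pairs its branches, and the vertical indices. The second is the lattice $H_2(F)$ with its monodromy, where $F$ is the Milnor fibre of the image of $f$. The third records how the lattice is attached to the boundary of $F$, which is built from the first part.

In \S\ref{sec:prelim} we describe a neighbourhood of the link of $f$. In \S\ref{sec:inv} we define the Milnor structure and prove that it is a topological invariant, and in \S\ref{sec:class} we prove that it is complete. The outcome is the following theorem. We leave aside the immersion and the cross-cap, each of which forms a topological class by itself, and write $\bar f$ for the germ whose Taylor coefficients are conjugate to those of $f$.

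\begin{theo}\label{main}
Let $f,f'\colon(\C^2,0)\to(\C^3,0)$ be finitely determined map-germs, neither of them an immersion or a cross-cap. The following statements are equivalent.
\begin{itemize}
\item[{\rm(1)}] An orientation preserving homeomorphism of $(\C^3,0)$ takes the image of $f$ to the image of $f'$.
\item[{\rm(2)}] We have $f'=\beta\circ f\circ\alpha^{-1}$, where $\alpha$ and $\beta$ are orientation preserving homeomorphisms which are $C^\infty$-diffeomorphisms away from the origin.
\item[{\rm(3)}] The links $S^3\to S^5$ of $f$ and $f'$ are equivalent under orientation preserving diffeomorphisms of the source and target.
\item[{\rm(4)}] The Milnor structures of $f$ and $f'$ are isomorphic.
\end{itemize}
Consequently, $f$ and $f'$ are topologically equivalent if, and only if, the Milnor structure of $f$ is isomorphic to that of $f'$ or to that of $\bar f'$.
\end{theo}

Statement (4) is an algebraic condition, and we show in \S\ref{subs:alg} that it can be decided by an algorithm once the two structures are given. When $D$ is irreducible, the third part of the structure is redundant.

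\begin{theo}\label{irred}
Suppose in addition that $f$ and $f'$ have irreducible double point curves. Then {\rm(1)--(4)} hold if, and only if, the two curves have the same Puiseux characteristic and the same vertical index, and there is an isometry $H_2(F)\to H_2(F')$ commuting with the monodromies.
\end{theo}

In \S\ref{sec:folding} we return to $k$-folding map-germs and give a formula for their vertical indices. We also show that the first part of the structure determines neither the topological class, nor the corank, nor the multiplicity.

Theorem \ref{main} is the counterpart for map-germs of the classification of isolated hypersurface singularities by Seifert forms, due to Durfee \cite{Durfee} and Kato \cite{Kato} in $\C^n$, $n\ge4$, and to Saeki \cite{Saeki99} in $\C^3$. The passage from (1) to (3) is the counterpart of results of Perron \cite{Perron} and Saeki \cite{Saeki89}. Those theorems concern links which are manifolds, whereas here the link of the image crosses itself along circles. That (1) implies topological equivalence was observed in \cite{BPS}. Our marking of the lattice is modelled on the work of Boyer \cite{Boyer}, and the filling of a $4$-manifold along an isotropic sublattice is an idea of Wall \cite{Wall}. To apply these methods we need two further facts. A homeomorphism of germs can be straightened along the double circles (\S\ref{subs:inv}), and the monodromy has no Jordan block of size $>1$ for the eigenvalue $1$ (\S\ref{subs:one}).

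\section{Preliminaries}\label{sec:prelim}

Homology has integer coefficients unless otherwise stated. Objects attached to $f'$ carry a prime.

\subsection{Links of map-germs}

We refer to \cite{MNB,NP} for the facts in this subsection. Let $f$ be finitely determined, let $X$ be its image and $G$ a reduced equation of $X$. Away from the origin, $f$ is an immersion whose only multiple points are transverse double points. We assume throughout that the double point curve $D$ is singular, which excludes only the immersion and the cross-cap.

Let $B\subset\C^3$ be a small closed ball centred at the origin and $S^5=\partial B$. Then $S^3=f^{-1}(S^5)$ is a $3$-sphere, and the immersion $f\colon S^3\to S^5$ is the \emph{link} of $f$. We put
\[
K=X\cap S^5,\qquad L=D\cap S^3,\qquad \Sigma=f(L),
\]
and orient these sets as boundaries. The flow of a radial vector field tangent to $X$ and to $f(D)$ identifies $f$ with the cone on its link, by homeomorphisms which are smooth away from the origin.

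The components $L_i$ of $L$ correspond to the branches of $D$. The double covering $L\to\Sigma$ defines an involution $\iota$ on the set of branches. A component $\Sigma_j$ of $\Sigma$ is \emph{untwisted} if two components of $L$ lie above it, and \emph{twisted} if only one does.

\subsection{Vertical indices}

\begin{lem}\label{coords}
A neighbourhood of $\Sigma_j$ in $S^5$ has positively oriented smooth coordinates $(s,u,v)\in\R\times\C^2$ in which $G=uv$, with the identification
\[
(s+1,u,v)\sim(s,u,v)\quad\text{or}\quad(s+1,u,v)\sim(s,v,u)
\]
according as $\Sigma_j$ is untwisted or twisted. Along $\Sigma_j$, a change of such coordinates multiplies $du$ and $dv$ by mutually inverse functions, after possibly exchanging them.
\end{lem}

\begin{proof}
Locally, $G$ is the product of holomorphic equations of the two sheets of $X$. Complex line bundles over a tubular neighbourhood of a circle are smoothly trivial. So, in the untwisted case, one sheet has a global equation $u$ which is locally a smooth nowhere zero multiple of the holomorphic one. We put $v=G/u$.

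In the twisted case, choose such an equation $u_0$ on the double cover of the neighbourhood, and let $v_0$ be its composite with the deck transformation. Then $G=wu_0v_0$, where $w$ is nowhere zero and is defined downstairs. Multiplying $u_0$ by $e^{\pi ins}$ changes the winding number of $w$ by $-n$. We may thus assume that $w$ has a square root, and put $u=\sqrt w\,u_0$ and $v=\sqrt w\,v_0$.

The last assertion follows by comparing factorisations of the quadratic part of $G$.
\end{proof}

For small $\delta>0$, the curves $\{u=0,v=\delta\}$ and $\{u=\delta,v=0\}$ lift to $S^3$ and give one parallel $l_i$ of each component $L_i$ above $\Sigma_j$. The \emph{vertical index} of $\Sigma_j$ is
\[
\nu_j=\sum_{f(L_i)=\Sigma_j}\operatorname{lk}(L_i,l_i).
\]
By Lemma \ref{coords}, it does not depend on the coordinates. Up to normalisation, it is the integer introduced by N\'emethi and Pint\'er \cite{NP}. In the untwisted case, the change of coordinates
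\begin{equation}\label{change}
(s,u,v)\mapsto(s,e^{2\pi ins}u,e^{-2\pi ins}v)
\end{equation}
transfers $n$ from one summand of $\nu_j$ to the other.

\begin{defn}
The \emph{double point data} of $f$ are the topological type of $D$, the involution $\iota$ and the indices $\nu_j$. A \emph{matching} between $f$ and $f'$ is a bijection between the branches of $D$ and $D'$ which preserves Puiseux characteristics, intersection multiplicities, the involutions and the vertical indices.
\end{defn}

\subsection{A neighbourhood of the link}

Put $r=\max(|u|,|v|)$ near $\Sigma$, with the convention that $r$ is large elsewhere, and fix $0<\eta\ll\delta^2$. Let $E=K\cap\{r\ge\delta\}$, which we identify with the exterior of $L$ in $S^3$. In $S^5$, the set $\{|G|\le\eta,\ r\ge\delta\}$ is the product of $E$ with a disc, and $G$ is the second projection. We choose the first projection to be $(s,u,v)\mapsto(s,0,v)$ or $(s,u,0)$ near $\partial E$.

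Let $W=S^5\cap\{|G|\ge\eta\}$. By Milnor's theorem \cite{Milnor}, $\arg G\colon W\to S^1$ is a fibre bundle. Its fibre $F$ is a compact model of the Milnor fibre of $G$. We have
\[
\partial W=(E\times S^1)\cup Y,\qquad \partial F=E\cup R,
\]
where $Y$ and $R$ are the parts in which $r\le\delta$, with components $Y_j$ and $R_j$ around $\Sigma_j$. If $\Sigma_j$ is untwisted, then $R_j=\{uv=\eta,\ r\le\delta\}$ is a torus times an interval. If it is twisted, then $R_j$ is an interval bundle over the Klein bottle, and
\[
\pi_1(R_j)=\langle m_i,\sigma\mid\sigma m_i\sigma^{-1}=m_i^{-1}\rangle,\qquad l_i=\sigma^2,
\]
where $m_i$ is the meridian of $L_i$. We choose the monodromy to be the identity on $E$.

The link $L$ is non-split and is not the unknot, so $E$ is a Haken manifold with incompressible boundary. Hence $\partial F$ and $\partial W$ are aspherical.

\begin{defn}
An \emph{admissible diffeomorphism} from $f$ to $f'$ is an orientation preserving diffeomorphism $\psi$ between neighbourhoods of $K$ and $K'$ such that $G'\circ\psi=G$.
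\end{defn}

For $\eta$ small, $\psi$ takes $\partial W$ to $\partial W'$ and $\partial F$ to $\partial F'$.

\begin{lem}\label{adm}
{\rm(1)} An admissible diffeomorphism lifts to a diffeomorphism of the source spheres and induces a matching.

{\rm(2)} Let $a\colon E\to E'$ be an orientation preserving diffeomorphism which, near $\partial E$, is the identity in given coordinates along $\Sigma$ and $\Sigma'$. Then there is an admissible $\psi_a$ which is the identity in these coordinates for $r\le\delta$, and is $a\times\mathrm{id}$ for $r\ge\delta$. Every matching is induced by some $\psi_a$.

{\rm(3)} Every homotopy equivalence $R_j\to R_j$ which is the identity on $\partial R_j$ is homotopic, relative to $\partial R_j$, to the restriction of an admissible diffeomorphism supported in the neighbourhood $r<\delta$ of $\Sigma_j$.
\end{lem}

\begin{proof}
Recall that a bijection of branches preserves Puiseux characteristics and intersection multiplicities exactly when it is induced by a diffeomorphism $(S^3,L)\to(S^3,L')$ preserving all orientations (see \cite{EN}).

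(1) The map $\psi$ takes local sheets of $K$ to local sheets of $K'$, and coordinates as in Lemma \ref{coords} to coordinates of the same kind. It therefore lifts, and preserves the orientations, the involutions and the vertical indices.

(2) The two formulae agree near $r=\delta$. Given a matching, use \eqref{change} to arrange that $\operatorname{lk}(L_i,l_i)=\operatorname{lk}(L_i',l_i')$ for all $i$. A diffeomorphism $(S^3,L)\to(S^3,L')$ inducing the matching then preserves the framings, so it is isotopic to one which is the identity in the coordinates.

(3) Let $\chi$ be a smooth function equal to $0$ on $[0,\delta/3]$ and to $1$ on $[2\delta/3,\infty)$. In the untwisted case, the relative homotopy classes form the group $\pi_1(S^1\times S^1)=\Z^2$. They are realised by the maps
\[
(s,u,v)\mapsto\big(s+n_1\chi(|v|),\ e^{2\pi in_2\chi(|v|)}u,\ e^{-2\pi in_2\chi(|v|)}v\big),\qquad n_1,n_2\in\Z.
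\]
In the twisted case, $R_j$ is aspherical with connected boundary. A relative class is thus given by an automorphism of $\pi_1(R_j)$ fixing $m_i$ and $\sigma^2$, which must be $\sigma\mapsto m_i^n\sigma$. These are realised by the powers of
\begin{equation}\label{twist}
(s,u,v)\mapsto(s,e^{i\vartheta}u,e^{-i\vartheta}v),\qquad\vartheta=\pi\big(1+\chi(|v|)-\chi(|u|)\big).
\end{equation}
This map is well defined because exchanging $u$ and $v$ replaces $\vartheta$ by $2\pi-\vartheta$.
\end{proof}

We call the diffeomorphisms in (3) \emph{twists}. The monodromy acts on each $R_j$ by the formula \eqref{twist}.

\section{Topological invariants}\label{sec:inv}

\subsection{The Milnor structure}

As $X$ has normal crossings away from the origin, $\pi_1(W)$ is abelian by the theorem of L\^e and Saito \cite{LS}. As $X$ is irreducible, $\pi_1(W)=\Z$, and $H^1(W)$ is generated by the class $\xi$ of $\arg G$. Hence $F$ is simply connected. It is parallelisable and has the homotopy type of a $2$-complex \cite{Milnor}.

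It follows that $A=H_2(F)$ is a free group with an even intersection form, on which the monodromy acts by an isometry $h$. The dual group $A^*$ is $H_2(F,\partial F)$, and there is an exact sequence
\[
0\to H_2(\partial F)\to A\to A^*\xrightarrow{\ p\ }H_1(\partial F)\to0.
\]
So $A_0=H_2(\partial F)$ is the radical of $A$. By the Wang sequence, $H_2(W)=A/(h-1)A$, and the inclusion of the boundary induces a homomorphism
\[
q\colon H_2(\partial W)\to A/(h-1)A.
\]
Finally, the unique spin structure of $F$ restricts to a spin structure $\mathfrak s$ on $\partial F$.

\begin{defn}\label{def:MS}
The \emph{Milnor structure} of $f$ consists of its double point data, the lattice $A$ with the isometry $h$, and the marking $(p,q,\mathfrak s)$. An \emph{isomorphism} of Milnor structures is a pair $(\psi,\Theta)$, where $\psi$ is an admissible diffeomorphism and $\Theta\colon A\to A'$ is an isometry with $\Theta h=h'\Theta$, such that
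\begin{itemize}
\item[{\rm(M1)}] $\psi_*\circ p\circ\Theta^*=p'$;
\item[{\rm(M2)}] $q'\circ\psi_*=\bar\Theta\circ q$, where $\bar\Theta\colon A/(h-1)A\to A'/(h'-1)A'$ is induced by $\Theta$;
\item[{\rm(M3)}] $\psi$ takes $\mathfrak s$ to $\mathfrak s'$.
\end{itemize}
\end{defn}

By Lemma \ref{adm}, an admissible $\psi$ exists exactly when there is a matching. Condition (M3) says that the closed $4$-manifold $F\cup_\psi(-F')$ is spin.

\subsection{The eigenvalue one}\label{subs:one}

\begin{prop}\label{one}
The monodromy fixes $A_0$ pointwise, and $A_0\otimes\Q$ is the whole generalised eigenspace of $h$ for the eigenvalue $1$. The rank of $A_0$ is the number of untwisted components of $\Sigma$.
\end{prop}

\begin{proof}
Let $b$ be the number of untwisted components. Since $K$ is obtained from $S^3$ by the identification $L\to\Sigma$, the group $H_2(K)$ is the kernel of $H_1(L)\to H_1(\Sigma)$, which has rank $b$. By Alexander duality, $H_2(W)=A/(h-1)A$ has rank $b$. So the eigenspace of $h$ for the eigenvalue $1$ has dimension $b$.

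For $\Sigma_j$ untwisted, let $T_j$ be the torus $|u|=|v|$ in $R_j$. Its class is fixed by $h$. These $b$ classes are independent in $A_0$, because $T_j$ has a dual loop in $\partial F$ which crosses $R_j$ once and returns through $E$. Hence they span the eigenspace. Moreover, the monodromy acts trivially on $H_2(E)$, $H_2(R)$ and $H_1(\partial E)$, so it is unipotent on $A_0$ by the Mayer--Vietoris sequence. It is therefore enough to show that $h$ is semisimple at the eigenvalue $1$.

We use the following facts from the Hodge theory of germs \cite{NA,Saito}, with rational coefficients. The cohomology of the complement of one analytic germ in another carries a mixed Hodge structure, compatible with restrictions and Gysin sequences. So does the generalised eigenspace $H^2(F)_1$, and its weights are at most $4$. The logarithm $\mathcal N$ of the monodromy on $H^2(F)_1$ lowers weights by $2$. Its kernel is the image of the morphism $H^2(B\setminus X)\to H^2(F)_1$.

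By Alexander duality, $H^2(B\setminus f(D))=H^2(S^5\setminus\Sigma)=0$. The Gysin sequence of the smooth divisor $X\setminus f(D)$ in $B\setminus f(D)$ thus gives an injection
\[
H^2(B\setminus X)\hookrightarrow H^1(X\setminus f(D))(-1)=H^1(f^{-1}(B)\setminus D)(-1).
\]
The group $H^1(f^{-1}(B)\setminus D)$ is pure of weight $2$, since residues identify it with a sum of copies of $\Q(-1)$, one for each branch of $D$. Hence $\ker\mathcal N$ is pure of weight $4$. The image of $\mathcal N$ has weights at most $2$, so it meets $\ker\mathcal N$ trivially. As $\mathcal N$ is nilpotent, $\mathcal N=0$.
\end{proof}

\subsection{Topological invariance}\label{subs:inv}

We denote by $t$ the class of the second factor in $\pi_1(E\times S^1)$.

\begin{lem}\label{straight}
Let $e\colon\partial W\to\partial W'$ be a map which restricts to homotopy equivalences
\[
E\times S^1\to E'\times S^1,\qquad Y\to Y',\qquad\partial E\times S^1\to\partial E'\times S^1.
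\]
Suppose that $e^*\xi'=\xi$ and $e_*t=t'$. Then $e$ has degree one. For suitable coordinates along $\Sigma'$, it is homotopic to an admissible diffeomorphism $\psi_a\circ\tau$, where $\tau$ is a product of twists.
\end{lem}

\begin{proof}
The infinite cyclic cover of $\partial W$ defined by $\xi$ is $\partial F\times\R$. A lift of $e$ therefore gives a homotopy equivalence $\tilde e\colon\partial F\to\partial F'$, restricting to homotopy equivalences $E\to E'$, $R\to R'$ and $\partial E\to\partial E'$. Its degree $\varepsilon=\pm1$ is that of $e$. We number the components so that $\tilde e$ preserves the indices. Twisted components correspond to twisted ones, as they are recognised by $\partial R_j$ being connected.

\emph{Meridians.} Consider the component of $\partial E\times S^1$ around $L_i$, lying along the sheet $u=0$, say. Write $[u]$ and $[v]$ for the loops which rotate one coordinate. Then $t=[u]$ and $m_i=[v]-[u]$. In $\pi_1(Y_j)$, the class $[v]$ has the following description. If $\Sigma_j$ is untwisted, it is the class $t$ on the other component of $\partial Y_j$. If $\Sigma_j$ is twisted, it is the conjugate of $t$ by any element outside $\pi_1(\partial Y_j)$. Both descriptions are preserved by $e$, and the boundary of $Y_j'$ is $\pi_1$-injective. Hence $\tilde e_*m_i=m_i'$.

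\emph{Parallels.} The map $\tilde e$ has degree $\varepsilon$ on each torus of $\partial E$, so $\tilde e_*l_i=\varepsilon l_i'+n_im_i'$ for some $n_i\in\Z$. In the twisted case, $l_i$ generates the centre of $\pi_1(R_j)$, so $n_i=0$. In the untwisted case, we make $n_i=0$ by a change of coordinates \eqref{change} along $\Sigma_j'$. Then also $n_{\iota(i)}=0$, because the two parallels are homotopic in $R_j$.

\emph{The exterior.} Deform $\tilde e$ so that it is linear on $\partial E$. By Waldhausen's theorem \cite[Theorem 6.1]{Wald}, $\tilde e|_E$ is homotopic relative to $\partial E$ to a diffeomorphism $a$. As $a$ preserves meridians, it extends to a diffeomorphism $(S^3,L)\to(S^3,L')$. If $\varepsilon=-1$, then $L'$ is the mirror image of $L$ with all components reversed, so the two links have opposite signatures. This is impossible: both are non-trivial closed positive braids, and their signatures are non-zero and of the same sign \cite{Rudolph}. Hence $\varepsilon=1$. After exchanging $u'$ and $v'$ where necessary, we may take $a$ to be the identity in the coordinates near $\partial E$.

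\emph{Conclusion.} On each $R_j$, the map $\psi_a^{-1}\circ\tilde e$ is a homotopy equivalence fixing the boundary. By Lemma \ref{adm}(3), there is a product of twists $\tau$ such that $\psi=\psi_a\circ\tau$ is homotopic to $\tilde e$ on $\partial F$, by a homotopy which keeps $E$ in $E'$.

Take a base point in $E$. Then $e$ and $\psi$ induce the same homomorphism on $\pi_1(\partial F)$, up to moving the base point along a path in $E'\times S^1$. Such a path does not affect $t'$, so the same is true on the group generated by $\pi_1(\partial F)$ and $t$. That group is $\pi_1(\partial W)$. Since $\partial W'$ is aspherical, $e$ is homotopic to $\psi$.
\end{proof}

\begin{prop}\label{invariance}
If an orientation preserving homeomorphism $\beta$ of $(\C^3,0)$ takes $X$ to $X'$, then the Milnor structures of $f$ and $f'$ are isomorphic.
\end{prop}

\begin{proof}
We first consider a homeomorphism $\beta$ with $\beta(X)=X'$ and either behaviour on the orientation. Away from the origin, $f(D)$ is the set where $X$ fails to be a topological manifold, so $\beta(f(D))=f'(D')$.

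Restrict $\beta$ to a very small sphere and project to $S^5$ along the rays of the cone structure. This gives a map $\beta_0\colon S^5\to S^5$ with
\begin{equation}\label{strata}
\beta_0^{-1}(K')=K,\qquad\beta_0^{-1}(\Sigma')=\Sigma,
\end{equation}
whose degree is the sign of $\beta$. The same construction for $\beta^{-1}$ gives a homotopy inverse of $\beta_0$. The homotopies are obtained by sliding along rays, so at all times they satisfy the analogue of \eqref{strata}.

For small $\delta_1<\delta_2$ and $\eta\ll\delta_1^2$, consider the open subsets of $S^5$
\[
O_1=\{0<|G|<\eta,\ r>\delta_1\},\qquad O_2=\{0<|G|<\eta,\ r<\delta_2\}.
\]
The system $(S^5\setminus K;O_1,O_2)$ has the homotopy type of $(W;E\times S^1,Y)$, with $O_1\cap O_2$ corresponding to $\partial E\times S^1$. Inclusions between two such systems are homotopy equivalences. By \eqref{strata} and compactness, we can choose $\delta_2',\delta_2,\delta_1,\delta_1',\eta',\eta$, in this order, so that $\beta_0(O_1)\subset O_1'$ and $\beta_0(O_2)\subset O_2'$. The same applies to the homotopy inverse and to the homotopies. We obtain a homotopy equivalence of pairs
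\[
e\colon(W,\partial W)\to(W',\partial W'),
\]
of the same degree as $\beta_0$, which restricts to homotopy equivalences on the three pieces listed in Lemma \ref{straight}.

We have $e^*\xi'=\pm\xi$. The class $t$ generates the kernel of the map from $\pi_1(O_1)$ to the fundamental group of $\{|G|<\eta,\ r>\delta_1\}$, and $\beta_0$ maps the latter set to its primed counterpart. Hence $e_*t=\pm t'$, with the same sign.

If the sign is $+$, Lemma \ref{straight} shows that $\beta$ preserves the orientation. If it is $-$, compose $\beta$ with complex conjugation and replace $f'$ by $\bar f'$. This changes both the sign and the behaviour on the orientation, so the original $\beta$ reverses the orientation.

Under the hypothesis of the proposition, the sign is therefore $+$. By Lemma \ref{straight} and homotopy extension, we may assume that $e|_{\partial W}$ is an admissible diffeomorphism $\psi$. Lifting $e$ to the infinite cyclic covers gives a homotopy equivalence $F\to F'$ equal to $\psi$ on the boundary. It induces an isometry $\Theta\colon A\to A'$, which commutes with the monodromies because these are the deck transformations. Conditions (M1) and (M2) hold by naturality. Finally, $F\cup_\psi(-F')$ is homotopy equivalent to the double of $F$, so it is spin. This is (M3).
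\end{proof}

\section{The classification}\label{sec:class}

Let $(\psi,\Theta)$ be an isomorphism of Milnor structures. The closed $5$-manifold
\[
M=W\cup_\psi(-W')
\]
fibres over the circle, with fibre the simply connected $4$-manifold $Z=F\cup_\psi(-F')$. Its monodromy $\hat h$ restricts to the monodromies of $F$ and $F'$. We shall show that $M$ is the boundary of a relative $h$-cobordism between $W$ and $W'$.

\subsection{An invariant isotropic sublattice}

Let $H=H_2(Z)$, a unimodular lattice. The inclusions of $F$ and $F'$ induce injections $i\colon A\to H$ and $i'\colon A'\to H$, since $H_3(F,\partial F)=H_3(F',\partial F')=0$. The first preserves the form and the second changes its sign. Their images are orthogonal and meet in $i(A_0)$.

\begin{lem}\label{lagr}
The lattice $H$ is even, and it has an isotropic sublattice $P$ such that
\[
\hat h(P)=P,\qquad H=P\oplus i(A)=P\oplus i'(A').
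\]
When $A_0=0$, this holds without assuming {\rm(M2)} and {\rm(M3)}.
\end{lem}

\begin{proof}
Let $n$ and $b$ be the ranks of $A$ and $A_0$. Pairing with $i(A)$ and with $i'(A')$ defines surjections $\rho\colon H\to A^*$ and $\rho'\colon H\to A'^*$, with kernels $i'(A')$ and $i(A)$ respectively. In particular, $H$ has rank $2n$.

Cut a cycle in $Z$ along $\partial F$ as $c+c'$, with $c$ in $F$ and $c'$ in $F'$. Then $\rho$ gives $[c]$ and $\rho'$ gives $-[c']$. So the image of $(\rho,\rho')$ is the set of pairs $(y,y')$ with $\psi_*p(y)=p'(y')$.

The sublattice $\Delta=\{i(a)-i'(\Theta a):a\in A\}$ is isotropic and invariant under $\hat h$, and
\[
\Delta^\perp=\{x\in H:\rho(x)=\Theta^*\rho'(x)\}.
\]
By (M1), every pair $(\Theta^*y',y')$ lies in the image of $(\rho,\rho')$. We obtain an exact sequence
\begin{equation}\label{perp}
0\to i(A_0)\to\Delta^\perp\xrightarrow{\ \rho\ }A^*\to0.
\end{equation}
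Thus $\Delta^\perp$ has rank $n+b$ and $\Delta$ has rank $n-b$. The kernel of the surjection $A\to\Delta$ is then a primitive sublattice of rank $b$ contained in $A_0$, so $\Delta\cong A/A_0$.

Let $\bar\Delta$ be the primitive closure of $\Delta$. The lattice $U=\Delta^\perp/\bar\Delta$ is unimodular of rank $2b$. Since $A_0$ is primitive in $A$, sequence \eqref{perp} shows that the pairing $U\to\operatorname{Hom}(A_0,\Z)$ is onto. So $A_0$ embeds in $U$ as a primitive isotropic sublattice of half rank. By (M3), $U$ is even, and hence $A_0$ has an isotropic complement in $U$. Let $P\subset\Delta^\perp$ be the preimage of this complement.

Then $P$ is isotropic and $\Delta^\perp=P\oplus i(A_0)$. By \eqref{perp}, the maps $\rho$ and $\rho'$ restrict to isomorphisms on $P$, which gives the two direct sum decompositions.

To prove that $P$ is invariant, we show that $\hat h$ acts trivially on $U$. By Proposition \ref{one}, it acts trivially on $A_0$, hence also on $U/A_0=\operatorname{Hom}(A_0,\Z)$. So for $x\in\Delta^\perp$ we can write
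\[
(\hat h-1)x=i(a_0)+d,\qquad a_0\in A_0,\quad d\in\bar\Delta.
\]
By Proposition \ref{one} again, $\hat h-1$ is invertible on $\Delta\otimes\Q$. Hence a non-zero multiple of $i(a_0)$ vanishes in $H/(\hat h-1)H=H_2(M)$.

We claim that $A_0\to H_2(W)\to H_2(M)$ is injective. The first map is injective by Proposition \ref{one}. Suppose that $z\in H_2(W)$ vanishes in $H_2(M)$. By the Mayer--Vietoris sequence, $z=q(c)$ and $q'(\psi_*c)=0$ for some $c\in H_2(\partial W)$. Then (M2) gives $\bar\Theta z=0$, so $z=0$. This proves the claim, and shows that $a_0=0$.

If $A_0=0$, then $U=0$ and $P=\bar\Delta$, so neither (M2) nor (M3) is needed. In all cases $H=P\oplus i(A)$ is even, because $P$ is isotropic and $A$ is even.
\end{proof}

\subsection{Extending an admissible diffeomorphism}

We use three classical theorems.
\begin{itemize}
\item[(a)] Two closed simply connected smooth $4$-manifolds with isometric intersection forms are smoothly $h$-cobordant \cite{Wall}, and every isometry of the form of $\#^n(S^2\times S^2)$ is induced by a diffeomorphism \cite{WallDiff}.
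\item[(b)] A closed simply connected spin $5$-manifold with $H_2\cong\Z^n$ is diffeomorphic to $\#^n(S^2\times S^3)$ \cite{Smale}.
\item[(c)] A smooth $h$-cobordism of dimension $6$ with fundamental group $\Z$, which is a product along the boundary, is a product relative to the boundary. This is the $s$-cobordism theorem, together with the vanishing of the Whitehead group of $\Z$ \cite{MilnorW}.
\end{itemize}

\begin{prop}\label{extend}
If $(\psi,\Theta)$ is an isomorphism of Milnor structures, then $\psi$ agrees near $K$ with a diffeomorphism of $S^5$. When $A_0=0$, conditions {\rm(M2)} and {\rm(M3)} are not needed for this conclusion.
\end{prop}

\begin{proof}
Take $P$ as in Lemma \ref{lagr}. It is a primitive isotropic sublattice of half rank in the even unimodular lattice $H$. So there is an isometry from $H$ to the form of $\#^n(S^2\times S^2)$ which takes $P$ to the kernel of the map to $H_2(\natural^n(S^2\times D^3))$, where $\natural$ denotes the boundary connected sum.

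By (a), this isometry is induced by an $h$-cobordism. Capping it off with $\natural^n(S^2\times D^3)$, we get a $5$-manifold $J$ with $\partial J=Z$. It has the homotopy type of a wedge of $2$-spheres, and $H_2(J)=H/P$. By Lemma \ref{lagr}, the inclusions $F\to J$ and $F'\to J$ induce isomorphisms in homology, so they are homotopy equivalences.

Form a closed $5$-manifold
\[
J_0\cup(Z\times[0,1])\cup J_1
\]
from two copies of $J$, the first attached by the identity and the second by $\hat h$. It is simply connected. Because $\hat h(P)=P$, the Mayer--Vietoris sequence shows that the inclusions of $J_0$ and $J_1$ both induce isomorphisms on $H_2$. This group is generated by classes from $Z$, which is spin, so the $5$-manifold is spin.

By (b), it is the boundary of $V_0=\natural^n(S^2\times D^4)$, and its inclusion in $V_0$ is an isomorphism on $H_2$. Therefore $J_0\to V_0$ and $J_1\to V_0$ are homotopy equivalences.

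Glue $J_1$ to $J_0$ by the identity of $J$. This turns $V_0$ into a compact $6$-manifold $V$ whose boundary is the mapping torus of $\hat h$, that is, $M$. We have $\pi_1(V)=\Z$. The universal cover of $V$ is an infinite chain of copies of $V_0$, so it is homotopy equivalent to $J$.

The inclusions of $W$ and $W'$ in $V$ are isomorphisms on $\pi_1$. On universal covers they are, up to homotopy, the equivalences $F\to J$ and $F'\to J$. Thus $V$ is an $h$-cobordism from $W$ to $W'$, which along the boundary is the mapping cylinder of $\psi$. By (c), $\psi|_{\partial W}$ extends to a diffeomorphism $W\to W'$. After an adjustment in a collar of $\partial W$, this fits together with $\psi$ on $\{|G|\le\eta\}$ to give a diffeomorphism of $S^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{invariance} shows that (1) implies (4). Proposition \ref{extend} and Lemma \ref{adm}(1) show that (4) implies (3). Taking cones, (3) implies (2), and clearly (2) implies (1).

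For the last assertion, $f'$ and $\bar f'$ are topologically equivalent by complex conjugation, which reverses the orientation of $\C^3$. So $f$ is topologically equivalent to $f'$ exactly when (1) holds for $f'$ or for $\bar f'$.
\end{proof}

\subsection{Twisted double point curves}

Suppose that every component of $\Sigma$ is twisted. Then $A_0=0$, and $p$ identifies $A^*/A$ with $H_1(\partial F)$. Let $\sigma_j^\pm\in A^*/A$ be the classes of the circles $u=v=\pm\sqrt\eta$ in $R_j$. They come from the two elements of $H_1(R_j)$ which project to the positive generator of $H_1(\Sigma_j)$, so the unordered pair is canonical.

\begin{cor}\label{twisted}
Suppose that the involutions fix every branch of $D$ and of $D'$. Then {\rm(1)--(4)} of Theorem \ref{main} hold if, and only if, there are a matching and an isometry $A\to A'$ which commutes with the monodromies and takes each pair $\{\sigma_j^+,\sigma_j^-\}$ to the pair of the matched branch.
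\end{cor}

\begin{proof}
The condition is necessary by (M1). Conversely, choose $\psi_a$ inducing the matching. The twist \eqref{twist} along $\Sigma_j$ exchanges $\sigma_j^+$ and $\sigma_j^-$, and fixes the classes of the other branches. After composing with twists, $\psi_a$ therefore agrees with the isometry on all the $\sigma_j^\pm$.

These classes generate $H_1(\partial F)$, because $H_1(E)$ is generated by the meridians and $\sigma_j^--\sigma_j^+$ is the meridian of the branch above $\Sigma_j$. Hence (M1) holds, and Proposition \ref{extend} gives statement (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
Here $H_1(\partial F)$ is generated by the meridian $m$ and by $\sigma^+$, with relations $2m=0$ and $2\sigma^+=\nu m$. Its four elements are $0,m,\sigma^+,\sigma^-$. The monodromy acts by \eqref{twist}, so it exchanges $\sigma^+$ and $\sigma^-$ and fixes the other two elements. Every isometry commuting with the monodromies therefore preserves the pair $\{\sigma^+,\sigma^-\}$, and Corollary \ref{twisted} applies.
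\end{proof}

\subsection{Comparing two Milnor structures}\label{subs:alg}

The diffeomorphism $\psi$ enters Definition \ref{def:MS} only through its action on two homology groups and on a spin structure. We now describe the possible actions. There are finitely many matchings, so it is enough to consider admissible diffeomorphisms from $f$ to itself which preserve each branch. We call these \emph{pure}.

\begin{prop}\label{gens}
A pure admissible diffeomorphism is homotopic, on $\partial F$ and on $\partial W$, to a product of twists and of maps $\psi_a$, where $a$ is a Dehn twist along one of finitely many tori in $E$. These tori can be listed from the splice diagram of $D$.
\end{prop}

\begin{proof}
As in the proof of Proposition \ref{invariance}, the diffeomorphism is homotopic to a map to which Lemma \ref{straight} applies. No change of coordinates is needed in that lemma, because linking numbers are preserved. It remains to treat $\psi_a$, where $a$ is a diffeomorphism of $E$ fixing $\partial E$.

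The splice diagram describes the Jaco--Shalen--Johannson decomposition of $E$ \cite{EN}. The pieces are Seifert manifolds with planar base and at most two exceptional fibres, of coprime multiplicities. They are arranged in a tree, and at most one end of the tree is a piece disjoint from $\partial E$. So, after an isotopy, $a$ preserves each piece and each torus of the decomposition.

On such a torus, $a$ preserves the orientation and, up to sign, the two primitive classes which bound on either side in $S^3$. So it acts on homology as $\pm1$. The sign is $+$, since a Seifert fibre has non-zero linking number with $L$. Thus $a$ is isotopic to a product of diffeomorphisms of the pieces, each fixing the boundary.

Up to isotopy, a diffeomorphism of a piece fixing the boundary preserves the fibres. Such maps are generated by Dehn twists along the boundary-parallel tori and along the vertical tori over a set of curves whose twists generate the pure mapping class group of the base \cite[\S25]{Joh}.
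\end{proof}

The manifolds $\partial F\subset\partial W$ are built explicitly from the double point data. A Milnor structure can therefore be specified by these data, by $\mathfrak s$, and by integer matrices for the form and for $h$, $p$ and $q$.

\begin{cor}
There is an algorithm which decides whether two Milnor structures specified in this way are isomorphic.
\end{cor}

\begin{proof}
Fix a matching and use it to identify the two boundaries. We look for $(\psi,\Theta)$ with $\psi$ pure. Such a $\psi$ fixes the classes of the tori $T_j$, so it acts trivially on $A_0$ and, by duality, on $H_1(\partial F)$ modulo torsion. Also, the image of $A_0$ has finite index in $H_2(W)$. Hence there is a finite list of candidates $(\theta_1,\theta_2)$ for the action of $\psi$ on $H_1(\partial F)$ and for $\bar\Theta$. For each candidate we have two separate questions.

The first is whether $(\theta_1,\theta_2)$ is induced by an isometry $\Theta$ commuting with the monodromies. Modulo torsion, this is an orbit problem for a rational representation of $GL_n(\Z)$. The algorithms of Grunewald and Segal \cite{GS} solve it and give generators of the stabiliser. The torsion is then dealt with by listing a finite orbit.

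The second is whether some pure $\psi$ induces $\theta_1$, satisfies (M3), and has $q'\psi_*=\theta_2q$. Consider the group generated by the maps in Proposition \ref{gens}. Its subgroup acting trivially on $H_1(\partial F)$ and on the spin structures has finite index, so we can compute generators and coset representatives for it. By the Wang sequence, $H_2(\partial W)/A_0$ embeds in $H_1(\partial F)$. The subgroup therefore acts on $H_2(\partial W)$ by maps $1+\kappa$, with $\kappa\in\operatorname{Hom}(H_2(\partial W)/A_0,A_0)$, and $\kappa$ is additive under composition. On each coset, the question becomes a system of linear equations over $\Z$.
\end{proof}

\section{$k$-folding map-germs}\label{sec:folding}

Let $F_k(x,y)=(x,y^k,g(x,y))$ be finitely determined, and put $\zeta=e^{2\pi i/k}$. By \cite[Theorem 3.2]{PT}, its double point curve $D$ is the union of the curves $D_j=V(\lambda_j)$, $1\le j\le k-1$, where
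\[
\lambda_j=\frac{g(x,y)-g(x,\zeta^jy)}{(1-\zeta^j)y}.
\]
Theorem \ref{main} applies to these germs in every codimension. Their double point data can be read off from the plane curve $y\lambda_1\cdots\lambda_{k-1}=0$.

\begin{prop}\label{fold}
Let $\gamma$ be a branch of $D_j$. Then $\iota(\gamma)$ is the image of $\gamma$ under $(x,y)\mapsto(x,\zeta^jy)$. If $\iota(\gamma)\ne\gamma$, the vertical index of $F_k(\gamma)$ is
\[
-k\,\gamma\cdot V(y)-\gamma\cdot(D-\gamma)-\gamma\cdot(D_j-\gamma).
\]
If $\iota(\gamma)=\gamma$, it is half of this number.
\end{prop}

\begin{proof}
The first assertion is clear. The branch $\gamma$ is not $V(y)$, for otherwise $F_k$ would be singular along it. So the fold $(x,y,z)\mapsto(x,y^k,z)$ is a local isomorphism along the graph of $g$ over $\gamma\setminus\{0\}$. It maps that curve to its image with degree $1$ in the untwisted case and $2$ in the twisted case.

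The fold pulls $G$ back to $\prod_{i=0}^{k-1}(z-g(x,\zeta^iy))$. Take $u=z-g(x,y)$, and let $v$ be the product of the other factors. On the sheet $u=0$, we have $v=ky^{k-1}\lambda_1\cdots\lambda_{k-1}$. On the sheet $z=g(x,\zeta^jy)$, we have $u=(\zeta^j-1)y\lambda_j$.

Let $\lambda_\gamma$ be a reduced equation of $\gamma$, and $w$ a germ not vanishing identically on $\gamma$. The parallel along which $w\lambda_\gamma$ is real and positive has linking number $-\gamma\cdot V(w)$ with the link of $\gamma$. Adding the contributions of the two sheets gives the displayed number. In the twisted case we have computed on the double cover of $\Sigma_j$, where the sum is twice the vertical index.
\end{proof}

We finish by showing that the lattice is needed in Theorem \ref{main}.

\begin{prop}
The map-germs
\[
f(x,y)=(x,\,y^{20},\,(x+y)^{21}),\qquad f'(x,y)=(x^3,\,y^4,\,(x+y)^{35})
\]
are finitely determined, and there is a matching between them. They are not topologically equivalent. Their coranks are $1$ and $2$, and their images have multiplicities $20$ and $12$.
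\end{prop}

\begin{proof}
Consider $(x^{d_1},y^{d_2},(x+y)^{d_3})$ with $d_1,d_2,d_3$ pairwise coprime, and put $d=d_1d_2d_3$. This is one of the reflection maps of \cite{Pen}. It is the restriction to the plane $z=x+y$ of the quotient map of the group of triples $(\omega_1,\omega_2,\omega_3)$ with $\omega_i^{d_i}=1$. It is an immersion away from the origin.

Each element of the group other than the identity and the reflections has three distinct entries. It contributes the line of double points
\[
(\omega_1-\omega_3)x+(\omega_2-\omega_3)y=0,
\]
which meets $xy(x+y)=0$ only at the origin. The two sheets are transverse along this line, being the images of distinct planes under a local isomorphism.

Different elements give different lines. Indeed, the line determines the triangle $\omega_1\omega_2\omega_3$ up to a rotation of the unit circle, and by coprimality the only scalar in the group is $1$. So there are no triple points, and the germ is finitely determined. Its double point curve consists of $d-d_1-d_2-d_3+2$ lines. The involution corresponds to inversion in the group. It fixes no line, because an element of order $2$ is a reflection.

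The equation $G$ pulls back to a product of $d$ linear forms. Take $u=z-x-y$ and let $v$ be the product of the others. As in Proposition \ref{fold}, the two sheets contribute $-(d-2)$ and $0$, so every vertical index is $2-d$.

The triples $(1,20,21)$ and $(3,4,35)$ both have sum $42$ and product $420$. Each germ thus has $380$ lines of double points, paired freely, with all vertical indices equal to $-418$. This gives a matching.

The monodromy is the map which multiplies the $i$-th coordinate by $e^{2\pi\sqrt{-1}\,d_i/d}$ on $\{G=1\}$. For $0<n<d$, its $n$-th power has fixed points only on the axes. On the $i$-th axis, $G$ is a non-zero multiple of the $(d/d_i)$-th power of the coordinate, and there are fixed points exactly when $d/d_i$ divides $n$. The least $n>0$ with non-zero Lefschetz number $1+\operatorname{tr}h^n$ is therefore $d/\max d_i$, which is also the order of $G$. It is $20$ for $f$ and $12$ for $f'$. As $\bar f'=f'$, Theorem \ref{main} shows that the germs are not topologically equivalent.
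\end{proof}

\begin{rems}
{\rm
1. By the equivalence of (1) and (3) in Theorem \ref{main}, every invariant of the immersion $S^3\to S^5$ under orientation preserving diffeomorphisms is an invariant of the oriented topological type of $f$.

2. Theorem \ref{main} gives no normal forms, and it does not say which Milnor structures come from holomorphic germs.

3. We do not decide whether the multiplicity of the image of a finitely determined germ is a topological invariant. Theorem \ref{main} turns this case of Zariski's question into a question about marked lattices. Kato's theorem plays the same role in the recent counterexample in $\C^4$ given in \cite{OAI}.
}
\end{rems}

\end{document}
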